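\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Eu}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Area}{Area}

\title{Uniformization of infinite triangulations by instantaneously complete combinatorial Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the combinatorial Ricci flow in which the area of each disk decreases at a rate equal to its discrete Gaussian curvature. On an infinite disk triangulation, and from an arbitrary initial metric, we construct a largest solution and prove that it is complete at all positive times. No bounds on degrees, radii or curvatures are assumed. If the triangulation is VEL-hyperbolic, the flow in hyperbolic background geometry converges from every initial metric to the circle pattern that fills the disk. If it is VEL-parabolic, the Euclidean flow exists exactly until time $\frac12\sum_i r_i(0)^2$. After rescaling, and outside a set of times of density zero, it converges to the circle pattern that fills the plane. These results give a discrete version of the Giesen--Topping theorem. They also prove, for this flow, the uniformization statement that Ge, Hua and Zhou conjectured for the flow of Chow and Luo.

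\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 53E20, 51M10
\end{abstract}

\section{Introduction}\label{sec:1}

Circle packings provide a discrete model of conformal geometry. The subject goes back to Koebe \cite{Ko} and Thurston \cite{Th}, and its link with the Riemann mapping was established by Rodin and Sullivan \cite{RS}. For an infinite triangulation of the open disk, He and Schramm \cite{HS} and He \cite{He} proved a uniformization theorem. The triangulation is realized by an essentially unique circle pattern filling either the plane or the unit disk, and the vertex extremal length (VEL) decides which.

Chow and Luo \cite{CL} found the circle patterns of closed surfaces by a parabolic method. Their combinatorial Ricci flow is $du_i/dt=-K_i$, where $u_i$ is the discrete conformal factor and $K_i$ is the discrete Gaussian curvature at the vertex $i$. Since $K_i$ corresponds to the curvature measure rather than to the curvature function, Ge and Xu \cite{GX1,GX2} divided it by the area of the disk at $i$. Up to a constant change of time, their flow is
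\begin{equation}\label{flow}
\frac{dA_i}{dt}=-K_i,\qquad\forall i\in V,
\end{equation}
where $A_i=\pi r_i^2$ in Euclidean background geometry and $A_i=4\pi\sinh^2(r_i/2)$ in hyperbolic background geometry.

Ge, Hua and Zhou \cite{GHZ} began the study of such flows on infinite disk triangulations. For the Chow--Luo flow they proved existence, and uniqueness under a curvature bound. They obtained convergence for two classes of initial data: hyperbolic metrics with $K\le0$, and small $l^2$ perturbations of the regular hexagonal packing. They conjectured that the hyperbolic flow converges from every initial value if and only if the triangulation is VEL-hyperbolic \cite[Conjecture 1.1]{GHZ}. Other curvature flows on infinite complexes have since been studied in \cite{ZZ,Ji,BX1,BX2}.

For smooth noncompact surfaces, no hypothesis on the initial metric is needed. Giesen and Topping \cite{GT} proved that every metric starts a largest Ricci flow, which is complete at all positive times. They found its lifespan, which on the plane is determined by the area, as in the work of Daskalopoulos and del Pino \cite{DdP}. They also showed that on surfaces of hyperbolic type the rescaled flow converges to the complete hyperbolic metric. Topping \cite{To} proved that this flow is the only instantaneously complete one.

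In this paper we prove the discrete counterpart of the Giesen--Topping theorem, and we also identify the limit in the parabolic case. Unless stated otherwise, $\TT=(V,E,F)$ is a locally finite simplicial triangulation of the open disk, and the intersection angle $\Phi\in[0,\frac\pi2]^E$ satisfies the usual conditions:
\begin{enumerate}[(C1)]
\item every $3$-cycle with $\sum\Phi(e)\ge\pi$ bounds a face;
\item every $4$-cycle with $\sum\Phi(e)=2\pi$ bounds the union of two adjacent faces.
\end{enumerate}
Both are vacuous when $\Phi\equiv0$. A circle-packing metric $r\in(0,\infty)^V$ is \textbf{complete} if its polyhedral surface is a complete metric space. Inequalities and limits of metrics are understood vertex by vertex.

\begin{thm}[The maximal flow]\label{thm:max}
In either background geometry, and for any initial metric $r(0)$, there are $T\in(0,\infty]$ and a solution $r(t)$ of \eqref{flow} on $[0,T)$ with the following properties.
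\begin{enumerate}[(i)]
\item Every solution $\hat r$ on $[0,\hat T)$ with $\hat r(0)\le r(0)$ satisfies $\hat T\le T$ and $\hat r(t)\le r(t)$.
\item The metric $r(t)$ is complete for all $t\in(0,T)$.
\end{enumerate}
\end{thm}

Property (i) determines this solution, and we call it the \textbf{maximal flow}. If $\TT$ is VEL-hyperbolic, we write $r^*$ for the hyperbolic radii of the pattern filling the unit disk. If $\TT$ is VEL-parabolic, we write $\rho$ for the Euclidean radii of the pattern filling the plane, which are defined up to scale.

\begin{thm}[Hyperbolic type]\label{thm:hyp}
Let $\TT$ be VEL-hyperbolic and let $r(0)$ be arbitrary. Then $T=\infty$ in both background geometries.
\begin{enumerate}[(i)]
\item The hyperbolic maximal flow converges to $r^*$. Moreover,
\begin{equation}\label{universal}
\tanh\frac{r_i(t)}2\ \ge\ \sqrt{\frac t{t+2}}\,\tanh\frac{r_i^*}2,\qquad\forall i\in V,\ t\ge0.
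\end{equation}
If $r(0)\le r^*$, for example if $K(r(0))\le0$, then also $r(t)\le r^*$, so that the convergence of the conformal factors is uniform with a universal rate.
\item For the Euclidean maximal flow, $r(t)/\sqrt t$ decreases to a complete metric with $K_i=-A_i$ for all $i$. This limit is the largest metric with $K\le-A$, and so does not depend on $r(0)$.
\end{enumerate}
\end{thm}

A set $J\subset[0,T)$ has \textbf{density one} if, as $t\to T$, we have $|J\cap[0,t]|/t\to1$ in the case $T=\infty$, and $|J\cap[t,T)|/(T-t)\to1$ in the case $T<\infty$.

\begin{thm}[Parabolic type]\label{thm:par}
Let $\TT$ be VEL-parabolic, and let $r(t)$ be the Euclidean maximal flow from an arbitrary initial metric.
\begin{enumerate}[(i)]
\item Its lifespan is
\[
T=\frac1{2\pi}\sum_{i\in V}A_i(0)\in(0,\infty].
\]
\item If $T<\infty$, then $\sum_iA_i(t)=2\pi(T-t)$, and $r_i(t)=O(T-t)$ for each $i$. In this case any solution with the same initial value agrees with $r(t)$, provided that it is complete for $t>0$ and that $\inf_iK_i/A_i$ is locally bounded below for $t>0$.
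\item There is a set $J$ of density one such that
\[
\lim_{t\to T,\ t\in J}\frac{r_i(t)}{r_j(t)}=\frac{\rho_i}{\rho_j},\qquad\forall i,j\in V.
\]
\end{enumerate}
\end{thm}

On the hexagonal triangulation, for instance, every initial metric approaches the regular packing in the sense of (iii). This includes the Doyle spirals, which are flat but incomplete.

We say that a flow \textbf{converges} if $T=\infty$ and $r(t)$ has a limit in $(0,\infty)^V$.

\begin{cor}[Uniformization by the flow]\label{cor:unif}
The following statements are equivalent.
\begin{enumerate}[(A)]
\item The hyperbolic maximal flow converges for every initial value.
\item There is a locally finite circle pattern of $(\TT,\Phi)$ in the unit disk.
\item $\TT$ is VEL-hyperbolic.
\item The Euclidean maximal flow exists for all time for every initial value.
\item There is a Euclidean circle-packing metric with $\sup_iK_i/A_i<0$.
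\end{enumerate}
\end{cor}

The equivalence of (A), (B) and (C) is the statement of \cite[Conjecture 1.1]{GHZ} with the maximal flow in place of the Chow--Luo flow. The implication from (E) to (C) strengthens \cite[Corollary 1.6]{GHZ}. Passing to universal covers, we can also treat surfaces of any genus with any number of ends.

\begin{cor}\label{cor:surf}
Let $(\TT,\Phi)$ be a weighted triangulation of a connected noncompact surface with nonabelian fundamental group, whose lift to the universal cover satisfies (C1) and (C2). From every initial metric, the hyperbolic flow \eqref{flow} has a largest solution. It exists for all time, is complete for $t>0$, and converges to the unique complete hyperbolic circle-packing metric with $K\equiv0$.
\end{cor}

\begin{rem}
Our results concern the flow \eqref{flow}, and we make no claim about the conjecture for the Chow--Luo flow itself. A change of flow is unavoidable if the limit is always to be $r^*$. Indeed, shrinking the pattern in the unit disk by a homothety gives an incomplete metric with $K\equiv0$. For bounded degree, the constant solution is the only Chow--Luo flow starting from this metric \cite[Theorem 1.3]{GHZ}. The flow \eqref{flow} is faster on small circles, and this allows area to enter from infinity.
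\end{rem}

\subsection{Organization of the paper and proof strategies}

The smooth theory relies on conformal coordinates, in which the curvature measure depends linearly on the conformal factor and the barriers are explicit. Neither feature is available here, and there is no uniform ring lemma when the degree is unbounded.

In Section \ref{sec:2} we prove that $\theta_i\cosh^2(r_i/2)$ decreases when the conformal factors of a hyperbolic triangle are raised together. This turns a hyperbolic metric with $K=0$ into a subsolution of \eqref{flow} that starts from zero radii. We also state that completeness is preserved when radii increase. The proof of this fact is in the appendix.

In Section \ref{sec:3} we construct the maximal flow. Its main lower bound compares every radius with the two radii on a single edge. The barrier comes from cutting the triangulation open along that edge and uniformizing the universal cover. Theorem \ref{thm:hyp} follows in Section \ref{sec:4}.

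Section \ref{sec:5} treats the parabolic case. An integral estimate of Keller--Osserman type \cite{Os} excludes uniformly negative curvature. The Gauss--Bonnet formula then gives the loss of area, and a width estimate shows that no circle outlives the others. Finally, the edge barrier forces the rescaled limits to be complete, so that He's rigidity theorem identifies them. Section \ref{sec:6} lists what remains open.

\section{Preliminaries}\label{sec:2}

\subsection{Circle-packing metrics and their angles}

A metric $r$ assigns to the edge $ij$ the length $l_{ij}$ given by
\[
l_{ij}^2=r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}
\quad\text{or}\quad
\cosh l_{ij}=\cosh r_i\cosh r_j+\cos\Phi_{ij}\sinh r_i\sinh r_j,
\]
according to the background geometry. Let $\theta_i^{jk}$, or simply $\theta_i$, be the angle at $i$ of the face $ijk$. Let $\Theta_i$ be the sum of the angles at $i$, so that $K_i=2\pi-\Theta_i$. We put
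\[
\begin{array}{llll}
x_i=r_i, & A_i=\pi x_i^2, & \sn s=s & \text{(Euclidean)},\\[2pt]
x_i=\tanh(r_i/2), & A_i=4\pi x_i^2/(1-x_i^2), & \sn s=\sinh s & \text{(hyperbolic)},
\end{array}
\]
and $u_i=\ln x_i$. We often describe a metric by $x$. When one vector $x$ is read in both geometries, we use the superscripts $\Eu$ and $\Hy$. The symbols $\lesssim$ and $\asymp$ involve absolute constants only, and $a\wedge b=\min(a,b)$.

\begin{lem}[He {\cite[Section 1, Lemmas 3.2 and 3.3]{He}}]\label{lem:He}
In a Euclidean face $ijk$, the open disk of radius $r_i$ about $i$ does not meet the side $jk$. The radical center $O$ of the three circles lies in the closed triangle. If $h_{ij}$ is the distance from $O$ to the side $ij$, then
\[
0\le\frac{\partial\theta_i}{\partial u_j}=\frac{h_{ij}}{l_{ij}}\lesssim\theta_i .
\]
\end{lem}

Euclidean angles are scale invariant, so $\partial\theta_i/\partial u_i=-\partial\theta_i/\partial u_j-\partial\theta_i/\partial u_k$. For a hyperbolic face, place the vertex $i$ at the origin of the Poincar\'e disk. Its circle then has Euclidean radius $x_i$. A circle of Euclidean radius $y$ centered at distance $d$ from the origin has $\coth r=(1-d^2+y^2)/(2y)$. Solving for the Euclidean radii of the other two circles gives
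\begin{equation}\label{reduce}
\theta_i^{\Hy}(x_i,x_j,x_k)=\theta_i^{\Eu}(x_i,y_j,y_k),\qquad
y_j=\frac{x_j(1-x_i^2)}{1+m_j},\quad m_j=x_j^2+2x_ix_j\cos\Phi_{ij}.
\end{equation}
In particular, in both geometries $\theta_i$ is nondecreasing in $r_j$ and $r_k$.

For a face $ijk$ and $a,b\ge0$, define
\[
Q(a,b)=a^2\sin^2\Phi_{ij}+b^2\sin^2\Phi_{ik}+ab\,(\cos\Phi_{jk}+\cos\Phi_{ij}\cos\Phi_{ik}),
\]
and let $\Lambda_i^{jk}=Q(x_i\wedge x_j,\,x_i\wedge x_k)^{1/2}$. This quantity is nondecreasing in $x$ and homogeneous of degree one. Since $Q(1,1)\ge1$, we have $\Lambda_i^{jk}\ge x_i\wedge x_j\wedge x_k$.

\begin{lem}\label{lem:arc}
In both geometries, $\theta_i^{jk}\sn r_i\asymp\Lambda_i^{jk}$ and $r_i+r_j-l_{ij}\lesssim\Lambda_i^{jk}$.
\end{lem}

\begin{proof}
In a Euclidean face put $b_j=r_j/l_{ij}\asymp1\wedge(r_j/r_i)$. The law of cosines gives
\[
\cos\theta_i=\sqrt{(1-b_j^2\sin^2\Phi_{ij})(1-b_k^2\sin^2\Phi_{ik})}-b_jb_k(\cos\Phi_{jk}+\cos\Phi_{ij}\cos\Phi_{ik}).
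\]
Hence $\frac12Q(b_j,b_k)\le1-\cos\theta_i\le Q(b_j,b_k)$. The first claim follows, because $r_ib_j\asymp r_i\wedge r_j$. In a hyperbolic face apply the same estimate to \eqref{reduce}. There $y_j/x_i\asymp x_j/\sinh r_i$, so $b_j\sinh r_i\asymp x_i\wedge x_j$.

The formulas for $l_{ij}$ bound $r_i+r_j-l_{ij}$ by $(1-\cos\Phi_{ij})\sn r_i\sn r_j/\sn l_{ij}$. We have $l_{ij}\ge r_j$ in the Euclidean case and $\sinh l_{ij}\ge\cosh r_i\sinh r_j$ in the hyperbolic case, and likewise with $i$ and $j$ exchanged. So the bound is at most $2(x_i\wedge x_j)\sin\Phi_{ij}\le2\Lambda_i^{jk}$.
\end{proof}

We record two consequences.
\begin{enumerate}[(L1)]
\item In the Euclidean geometry, $K_i\to2\pi$ as $\max_{j\sim i}r_j/r_i\to0$.
\item In the hyperbolic geometry, $K_i>0$ once $r_i$ exceeds a constant depending only on $\deg(i)$.
\end{enumerate}

\subsection{A scaling inequality}

It is classical that hyperbolic angles decrease when all the $u_i$ are raised together \cite{Th,CL}, and Glickenstein and Thomas \cite{GlT} computed the corresponding variation of area. We need the following quantitative form, which does not involve the neighboring radii.

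\begin{lem}\label{lem:scale}
In a hyperbolic face, $\theta_i^{\Hy}(\lambda x)/(1-\lambda^2x_i^2)$ is nonincreasing in $\lambda\in(0,1]$. It tends to $\theta_i^{\Eu}(x)$ as $\lambda\to0$.
\end{lem}

\begin{proof}
The limit follows from \eqref{reduce}. As $x$ is arbitrary, it suffices to differentiate at $\lambda=1$. Consider the Euclidean face with radii $(x_i,y_j,y_k)$. Let $L_j$ be the length of its side $ij$, and let $\nu=y_j/x_j\le1$. Then
\[
\frac{x_i^2+m_j}{1+m_j}=x_i^2+\nu m_j\ge x_i^2+\nu^2x_j^2+2\nu x_ix_j\cos\Phi_{ij}=L_j^2,
\]
and therefore
\[
\frac{d}{d\lambda}\ln\frac{x_i}{y_j}=\frac{2m_j}{1+m_j}+\frac{2x_i^2}{1-x_i^2}=\frac{2(x_i^2+m_j)}{(1+m_j)(1-x_i^2)}\ge\frac{2L_j^2}{1-x_i^2}.
\]
The segment from $i$ to $O$ divides $\theta_i$ into two angles $\beta_j$ and $\beta_k$. The radical line of the circles $i$ and $j$ is at distance $(x_i^2+x_iy_j\cos\Phi_{ij})/L_j$ from $i$. Thus $h_{ij}L_j\ge x_i^2\tan\beta_j\ge x_i^2\beta_j$. By Lemma \ref{lem:He},
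\[
-\frac{d\theta_i}{d\lambda}\ge\frac{2(h_{ij}L_j+h_{ik}L_k)}{1-x_i^2}\ge\frac{2x_i^2}{1-x_i^2}\,\theta_i .
\]
This is the asserted monotonicity.
\end{proof}

A family of metrics is a \textbf{subsolution} at $i$ if $A_i'\le-K_i$. We allow its radii to vanish at $t=0$.

\begin{cor}\label{cor:sub}
Let $\xi\in(0,1)^V$ satisfy $K_i^{\Hy}(\xi)\le0$ at a vertex $i$. Then $K_i^{\Eu}(\xi)\le-2\pi\xi_i^2$. Moreover, $x(t)=\sqrt{\mu(t)}\,\xi$ is a Euclidean subsolution at $i$ if $\mu'\le2$. It is a hyperbolic subsolution at $i$ if $\mu<1$ and $\mu'\le\frac12(1-\mu)^2$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:scale}, $-K_i^{\Hy}(\sqrt\mu\,\xi)\ge2\pi(1-\mu)\xi_i^2/(1-\xi_i^2)$. Letting $\mu\to0$ proves the Euclidean statements. In the hyperbolic geometry $A_i'=4\pi\xi_i^2\mu'/(1-\mu\xi_i^2)^2$, and $(1-\mu\xi_i^2)^2\ge(1-\mu)(1-\xi_i^2)$.
\end{proof}

\subsection{Completeness and vertex extremal length}

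The next lemma is proved in Section \ref{appendix}.

\begin{lem}\label{lem:complete}
Let $x$ and $\hat x$ be two metrics, each in either background geometry, with $x\ge c\hat x$ for some $c>0$. If $\hat x$ is complete, then so is $x$.
\end{lem}

The triangulation is \textbf{VEL-parabolic} if there are functions $m:V\to[0,\infty)$ of arbitrarily small $l^2$ norm whose sum is at least $1$ along every infinite simple path from a fixed vertex. Otherwise it is \textbf{VEL-hyperbolic}. A complete metric with $K\equiv0$ is the same thing as a locally finite circle pattern in the Euclidean or hyperbolic plane, so we may state He's results as follows.

\begin{thm}[He {\cite[Theorems 1.1--1.3, Lemmas 2.3 and 3.1]{He}}]\label{thm:He}
If $\TT$ is VEL-parabolic, it has a complete Euclidean metric $\rho$ with $K\equiv0$, unique up to scale. If $\TT$ is VEL-hyperbolic, it has a unique complete hyperbolic metric $r^*$ with $K\equiv0$, and every hyperbolic metric $r$ with $K\equiv0$ satisfies $r\le r^*$.
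\end{thm}

The last assertion is the discrete Schwarz--Pick lemma. It extends to all hyperbolic metrics with $K\le0$. Indeed, by (L2) the pointwise supremum of these metrics is finite, and by monotonicity it has $K\le0$. If $K_i<0$ at some vertex, we could raise $r_i$ slightly and keep $K\le0$. So the supremum has $K\equiv0$, and
\begin{equation}\label{schwarz}
K^{\Hy}(r)\le0\quad\Longrightarrow\quad r\le r^*.
\end{equation}

\section{The maximal flow on infinite disk triangulations}\label{sec:3}

\subsection{A barrier attached to an edge}

\begin{lem}\label{lem:xi}
For each edge $ab$ there is a complete hyperbolic metric $\xi^{ab}\in(0,1)^V$ with $K_i^{\Hy}(\xi^{ab})=0$ for all $i\notin\{a,b\}$.
\end{lem}

\begin{proof}
Cut the surface open along $ab$. We obtain a half-open annulus whose boundary consists of two copies of $ab$. Its universal cover $\TT^-$ is a simplicial triangulation of a half-plane. The boundary of $\TT^-$ is a path with vertices $(0,k)$, $k\in\mathbb Z$, which project alternately to $a$ and $b$.

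Add vertices $(n,k)$ for $n\ge1$ and $k\in\mathbb Z$. For all $n\ge0$, join $(n,k)$ to $(n,k+1)$, $(n+1,2k-1)$, $(n+1,2k)$ and $(n+1,2k+1)$. Give the new edges the angle $0$. This produces a disk triangulation $\widetilde\TT$, and the deck transformation extends to it by $(n,k)\mapsto(n,k+2^{n+1})$.

We check (C1) and (C2). No new edge joins two vertices of $\TT^-$, so a cycle as in these conditions lies in $\TT^-$. Since $ab$ is the only doubled edge, the cycle projects injectively to $\TT$, where it bounds one face or two adjacent faces. Its projection to the annulus is null-homotopic, so it bounds the same faces there, and these lift to $\TT^-$.

The edges from $(n,k)$ to $(n+1,2k)$ and $(n+1,2k+1)$ contain a binary tree. Averaging over its rays and applying the Cauchy--Schwarz inequality shows that $\widetilde\TT$ is VEL-hyperbolic. By uniqueness, the metric given by Theorem \ref{thm:He} is invariant under the deck transformation. It descends to a complete metric on the annulus, and hence on $\TT$. Only the vertices $a$ and $b$ have had their stars changed.
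\end{proof}

\subsection{Existence and instantaneous completeness}

Since $-K_i$ is smooth and nondecreasing in $r_j$ for $j\ne i$, the comparison principle for cooperative systems of ODEs applies on any finite set $W\subset V$. That is, a subsolution on $W$ stays below a solution on $W$, provided that it is below initially and is below at all times on the neighbors of $W$ outside $W$.

Put $B_i(t)=A_i(0)+\pi\deg(i)\,t$. Since $|K_i|\le\pi\deg(i)$, any subsolution at $i$ that starts below $A_i(0)$ stays below $B_i$. Choose finite sets $V_n\uparrow V$. Let $A^n$ be the solution of \eqref{flow} on $V_n$ with $A^n(0)=A(0)$ and $A^n=B$ outside $V_n$.

A small copy of a finite part of the pattern in Theorem \ref{thm:He} has $K=0$ on $V_n$. This holds in either geometry, and it gives a stationary positive lower barrier. Thus $A^n$ exists for all time. Also $A^n\le B$, so $A^{n+1}\le A^n$ by comparison. The functions $A_i^n$ are Lipschitz uniformly in $n$. Hence
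\[
A_i(t):=\lim_{n\to\infty}A_i^n(t)\ge0
\]
exists locally uniformly on $[0,\infty)$. We write $x_i(t)$ and $r_i(t)$ for the corresponding quantities, which may vanish.

\begin{lem}\label{lem:AB}
The functions $x_i^n(t)^2/t$ and $x_i(t)^2/t$ are nonincreasing.
\end{lem}

\begin{proof}
We follow the argument of Aronson and B\'enilan \cite{AB}. Let $M=dA/du$, which equals $2\pi x^2$ or $8\pi x^2/(1-x^2)^2$. In both cases $M\ge2A$ and $dM/du\ge2M$. Put $p_i=du_i^n/dt$. Outside $V_n$ we have $p_i\le B_i'/(2B_i)\le1/(2t)$. On $V_n$,
\[
Mp_i'+\frac{dM}{du}\,p_i^2=\sum_j\frac{\partial\Theta_i}{\partial u_j}\,p_j .
\]
The coefficients with $j\ne i$ are nonnegative. The sum of all the coefficients is nonpositive, by scale invariance or by Lemma \ref{lem:scale}. So $p_i'\le-2p_i^2$ whenever $p_i$ is a positive spatial maximum.

Fix $\epsilon>0$. At a first time when some $p_i$ equals $(1+\epsilon)/(2t)$, we would have
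\[
-\frac{1+\epsilon}{2t^2}\le p_i'\le-\frac{(1+\epsilon)^2}{2t^2},
\]
which is impossible. Hence $p_i\le1/(2t)$.
\end{proof}

Let $\kappa(t)=\frac12\sqrt t$ in the Euclidean case and $\kappa(t)=\frac12(1\wedge\sqrt t)$ in the hyperbolic case.

\begin{prop}\label{prop:edge}
For every edge $ab$, every $i\in V$ and every $t>0$,
\begin{equation}\label{edge}
x_i(t)\ge\xi_i^{ab}\cdot\min\{x_a(t),x_b(t),\kappa(t)\}.
\end{equation}
\end{prop}

\begin{proof}
Let $m$ be the minimum, which we may assume to be positive. Put $\mu(s)=m^2s/t$ for $0\le s\le t$. By Corollary \ref{cor:sub} and the choice of $\kappa$, the family $\sqrt{\mu(s)}\,\xi^{ab}$ is a subsolution at all vertices other than $a$ and $b$, and it starts from zero. At $a$ and $b$ it lies below $x^n(s)$, by Lemma \ref{lem:AB}. Compare on $V_n\setminus\{a,b\}$ and let $n\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:max}}]
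Let $T$ be the supremum of the times at which all $A_i$ are positive. By Lemma \ref{lem:AB}, all of them are positive on $[0,T)$. If $A_a(t)A_b(t)>0$ for one edge $ab$, then this persists for a short time, and \eqref{edge} gives $t<T$. Hence $T>0$, and
\begin{equation}\label{dead}
A_a(t)A_b(t)=0\quad\text{for every edge $ab$ and every finite $t\ge T$.}
\end{equation}
On $[0,T)$ we pass to the limit in the integral form of the equation and obtain a solution. Every subsolution that starts below $A(0)$ lies below each $A^n$, and hence below $A$. This proves (i). Part (ii) follows from \eqref{edge} and Lemmas \ref{lem:xi} and \ref{lem:complete}.
\end{proof}

In the Euclidean geometry, Lemma \ref{lem:AB} says that
\begin{equation}\label{lowerK}
K_i\ge-A_i/t\qquad\text{on }V\times(0,T).
\end{equation}

\section{Convergence on hyperbolic triangulations}\label{sec:4}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hyp}}]
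Let $x^*=\tanh(r^*/2)$. By Corollary \ref{cor:sub}, the family $\sqrt{t/(t+2)}\,x^*$ is a hyperbolic subsolution, and $\sqrt{2t}\,x^*$ is a Euclidean subsolution. Both start from zero, so each lies below the limit $x(t)$ constructed in Section \ref{sec:3} for its geometry. This gives $T=\infty$ and \eqref{universal}.

(i) By (L2), each $r_i(t)$ is bounded. Let $\bar r_i=\limsup_{t\to\infty}r_i(t)$. For a fixed $i$, there are times $t_k\to\infty$ with $r_i(t_k)\to\bar r_i$ and $A_i'(t_k)\to0$. By monotonicity in the neighboring radii,
\[
\Theta_i(\bar r)\ge\lim_k\Theta_i(r(t_k))=2\pi .
\]
Thus $K(\bar r)\le0$, and $\bar r\le r^*$ by \eqref{schwarz}. Together with \eqref{universal}, this proves that $r(t)\to r^*$.

Let $\tilde r(t)$ be the maximal flow from $r^*$. For $h>0$, the family that equals $r^*$ on $[0,h]$ and $\tilde r(t-h)$ afterwards is a solution. Maximality gives $\tilde r(t-h)\le\tilde r(t)$. So $\tilde r$ is nondecreasing, starts at $r^*$ and converges to $r^*$. It is therefore constant, and Theorem \ref{thm:max}(i) gives the last assertion.

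(ii) By Lemma \ref{lem:AB}, $r(t)/\sqrt t$ decreases to a limit $r^\infty\ge\sqrt2\,x^*$. This limit is complete by Lemma \ref{lem:complete}. By scale invariance $A_i'(t)\to-K_i(r^\infty)$, so that
\[
\pi(r_i^\infty)^2=\lim_{t\to\infty}A_i(t)/t=-K_i(r^\infty).
\]
If a metric $\hat r$ has $K\le-A$, then $\sqrt t\,\hat r$ is a subsolution starting from zero. Hence $\hat r\le r^\infty$.
\end{proof}

\section{Extinction and convergence on parabolic triangulations}\label{sec:5}

Until Section \ref{sec:cor}, $\TT$ is VEL-parabolic and the background geometry is Euclidean.

\subsection{Nonexistence of uniformly negative curvature}

\begin{prop}\label{prop:KO}
No metric satisfies $K_i\le-cr_i^2$ for all $i$ with a constant $c>0$.
\end{prop}

\begin{proof}
Suppose that $r$ is such a metric. After scaling, $c=1$. Let $\{D_i\}$ be the locally finite pattern in $\mathbb C$, with radii $\rho_i$, taken at an arbitrary scale. By Lemma \ref{lem:He} each disk lies in the star of its vertex, so each point belongs to at most three open disks. Put $w_i=\ln(r_i/\rho_i)$.

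\emph{Step 1: angles move towards smaller $w$.} We claim that in each face there are numbers $P_{ij}$ with
\begin{equation}\label{transfer}
\theta_i(r)-\theta_i(\rho)=\sum_j(P_{ji}-P_{ij}),\qquad0\le P_{ij}\lesssim\theta_i(\rho)\,(1-e^{w_j-w_i})_+ .
\end{equation}
Label the vertices so that $w_1\ge w_2\ge w_3$, and start from the radii $e^{w_2}\rho$. First lower the third radius to $r_3$. The angles $\theta_1$ and $\theta_2$ decrease, and we let $P_{13}$ and $P_{23}$ be their losses. Next raise the first radius to $r_1$. The angles $\theta_2$ and $\theta_3$ increase at the expense of $\theta_1$. Let $P_{12}$ be the gain of $\theta_2$, and add the gain of $\theta_3$ to $P_{13}$. Set all other $P_{ij}$ equal to zero.

By Lemma \ref{lem:He}, changing one conformal factor by $d$ multiplies an angle by at least $e^{-C|d|}$, with an absolute constant $C\ge1$. Since $1-e^{-C|d|}\le C(1-e^{-|d|})$, we obtain \eqref{transfer}.

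\emph{Step 2: an integral estimate.} Let $s\ge1$ and $0<\delta\le1$. Let $f$ be the function equal to $1$ for $|z|\le s$, equal to $0$ for $|z|\ge s+\delta$, and linear in $|z|$ in between. Put
\[
\varphi_i=\min_{D_i}f,\qquad m_i=\max_{D_i}f-\varphi_i\le1\wedge\frac{2\rho_i}\delta,\qquad g_i=\frac{e^{w_i}}{1+e^{w_i}},\qquad\psi_i=\varphi_i^2g_i .
\]
The functions $\varphi$ and $m$ have finite support. Adjacent disks meet, so $\varphi_j\le\varphi_i+m_i$ for $j\sim i$.

Suppose that $\sigma=1-e^{w_j-w_i}>0$. Then $g_i-g_j=g_i\sigma/(1+e^{w_j})\ge g_i\sigma/(1+e^{w_i})$, and hence
\[
\sigma(\psi_j-\psi_i)\le g_i\Big(2m_i\,\varphi_j\sigma-\frac{(\varphi_j\sigma)^2}{1+e^{w_i}}\Big)\le\min\{2m_i,\ m_i^2e^{w_i}\}\le2m_i\Big(1\wedge\frac{r_i}\delta\Big).
\]
Multiply the inequality $r_i^2\le\Theta_i(r)-\Theta_i(\rho)$ by $\psi_i$ and sum over $i$. By \eqref{transfer}, the right side becomes the sum over all faces of $\sum_{i,j}P_{ij}(\psi_j-\psi_i)$. Since $\Theta_i(\rho)=2\pi$, we get
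\begin{equation}\label{cacc}
\sum_i\varphi_i^2g_ir_i^2\lesssim\sum_im_i\Big(1\wedge\frac{r_i}\delta\Big).
\end{equation}

\emph{Step 3: the total area is finite.} Let $N(s)$ be the sum of $r_i^2$ over those $i$ with $D_i\subset\{|z|\le s\}$. Assume that $s+2\delta\le3$. By bounded overlap, the sum of $(1\wedge\rho_i)^2$ over the disks meeting $\{|z|\le3\}$ is $\lesssim1$. Therefore $\sum m_i^2\lesssim\delta^{-2}$, and the number of disks with $m_i>0$ and $\rho_i>\delta/2$ is $\lesssim\delta^{-2}$. All other disks with $m_i>0$ lie in $\{|z|\le s+2\delta\}$.

Since $r_i^2\le2g_ir_i^2+\rho_i^2$, the estimate \eqref{cacc} and the Cauchy--Schwarz inequality give
\[
N(s)\lesssim\delta^{-2}\big(1+N(s+2\delta)^{1/2}\big).
\]
So $Y_k=1+N(3-2^{1-k})$ satisfies $Y_k\le C4^kY_{k+1}^{1/2}$ for $k\ge0$. This sequence is bounded, by local finiteness. Iteration gives $N(1)\lesssim1$. The scale of the pattern was arbitrary, and so $\sum_{i\in V}r_i^2<\infty$.

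\emph{Step 4.} Take $s=\delta=1$ in \eqref{cacc}, and shrink the pattern by a factor tending to $0$. For each fixed $i$ we have $g_i\to1$, and eventually $\varphi_i=1$ and $m_i=0$. Thus the left side stays bounded away from zero. The right side is $\lesssim(\sum_{m_i>0}r_i^2)^{1/2}$, which tends to zero. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:sublinear}
The functions $A_i$, defined on $[0,\infty)$ in Section \ref{sec:3}, satisfy $A_i(t)/t\to0$ as $t\to\infty$.
\end{cor}

\begin{proof}
The limit $\beta_i=\lim A_i(t)/t$ exists by Lemma \ref{lem:AB}. Suppose that $\beta_a>0$. If $\beta_j=0$ for all $j\sim a$, then (L1), applied to the approximations $A^n$, shows that $A_a$ is eventually decreasing. This is impossible, so $\beta_b>0$ for some $b\sim a$. By \eqref{edge}, $T=\infty$ and all $\beta_i$ are positive. As in Section \ref{sec:4}, the limit of $r(t)/\sqrt t$ then has $K=-A$, contrary to Proposition \ref{prop:KO}.
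\end{proof}

\subsection{Total curvature and width}

We use two classical facts about a complete smooth Riemannian surface $M$ homeomorphic to the plane, with curvature measure $\omega$. See also \cite{BZ,SST}.
\begin{enumerate}[(H1)]
\item (Huber \cite{Hu}) If $M$ has finite area and $\omega^-(M)<\infty$, then $\omega(M)=2\pi$.
\item (Fiala, Hartman \cite{Ha}) Let $D\subset M$ be a smooth Jordan domain, and let $D_s$ be the set of its points at distance greater than $s$ from $\partial D$. Then $\Area(D_s)$ is absolutely continuous in $s$. Its negative derivative $L(s)$ satisfies
\[
L(s_2)-L(s_1)\le\int_{s_1}^{s_2}\big(\omega(D_s)-2\pi\big)\,ds
\]
for almost all $s_1<s_2$ with $D_{s_2}\ne\emptyset$.
\end{enumerate}

\begin{lem}\label{lem:width}
Let $r$ be a complete metric such that $\mathcal A=\sum_i\Theta_ir_i^2$ and $\mathcal N=\sum_iK_i^-$ are finite. Then $\sum_iK_i=2\pi$, and
\begin{equation}\label{width}
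\Theta_ir_i\le\frac{8\mathcal A}W+2W\mathcal N,\qquad\forall i\in V,\ W>0.
\end{equation}
\end{lem}

\begin{proof}
If $i$ is a vertex of largest radius in a face, the area of that face is at most $2\theta_ir_i^2$. So the polyhedral surface has area at most $2\mathcal A$. Replace a small neighborhood of each vertex $i$ by a smooth rotationally symmetric cap whose curvature has one sign and integrates to $K_i$. We can keep the total change of areas and distances as small as we like. Hence (H1) gives $\sum K_i=2\pi$, and in proving \eqref{width} we may ignore the smoothing errors.

The disk of radius $r_i$ about $i$ has area $\frac12\Theta_ir_i^2$, by Lemma \ref{lem:He}. Choose $D$ so large that this disk lies in $D_W$. We have $\omega(D_s)-2\pi=-\omega(M\setminus D_s)\le\mathcal N$. Averaging (H2) over $s_1\in[s-W,s]$ gives
\[
L(s)\le\frac{2\mathcal A}W+\frac{W\mathcal N}2\qquad\text{for almost all }s\ge W.
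\]
On the disk, the distance to $\partial D$ varies by at most $2r_i$. Thus $\frac12\Theta_ir_i^2$ is at most $2r_i$ times this bound.
\end{proof}

\subsection{The extinction time}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:par}(i) and (ii)}]
Let $S(t)=\sum_iA_i(t)$, and suppose first that $S(0)<\infty$.

\emph{Step 1: $S(t)\le S(0)$.} Fix $\epsilon\in(0,1)$. Let $\tilde A^m$ solve \eqref{flow} on $V_m$, with initial value $\epsilon A(0)$ on $V_m$ and with the same values $B$ as $A^m$ outside $V_m$. Then $\tilde A^m\le A^m$. The angles of a face add up to $\pi$, so $\sum_{i\in V_m}K_i$ is nondecreasing in each $r_j$ with $j\in V_m$. Therefore
\[
\sum_{i\in V_m}\big(A_i^m(t)-\tilde A_i^m(t)\big)\le S(0).
\]
By scale invariance, $\epsilon A^n(t/\epsilon)$ is a solution on $V_n$, with values $\epsilon A_i(0)+\pi\deg(i)t$ outside $V_n$. It lies above $\tilde A^m$ on $V_n$ as soon as $V_m$ contains $V_n$ and its neighbors. Let $m\to\infty$ and then $n\to\infty$. For every finite set $U\subset V$ we obtain
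\[
\sum_{i\in U}\big(A_i(t)-\epsilon A_i(t/\epsilon)\big)\le S(0).
\]
Now let $\epsilon\to0$ and use Corollary \ref{cor:sublinear}.

\emph{Step 2: the loss of area.} For $0<t<T$, the bound \eqref{lowerK} gives $\mathcal N\le S(0)/t$ and $\Theta_i\le2\pi+S(0)/t$. So Lemma \ref{lem:width} applies, and $\sum_iK_i=2\pi$. By Fubini's theorem, $S(t)=S(s)-2\pi(t-s)$ for $0<s<t<T$. Step 1 and Fatou's lemma show that $S(s)\to S(0)$ as $s\to0$. Hence
\begin{equation}\label{loss}
S(t)=S(0)-2\pi t\quad\text{on }[0,T),\qquad T\le S(0)/2\pi .
\end{equation}
Any other solution as in (ii) lies below $r(t)$ and satisfies \eqref{loss} by the same argument. It therefore equals $r(t)$.

\emph{Step 3: no vertex $o$ has $K_o\ge3\pi/2$ at all times close to $T$.} From now on $t\in[T/2,T)$, and $C$ denotes constants depending only on $S(0)$ and $T$. Since $A_i(t)\le2A_i(T/2)$, we may let $t\to T$ in sums by dominated convergence.

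Call $i$ a \emph{survivor} if $A_i(T)>0$. By \eqref{dead} and (L1), $K_i\to2\pi$ at a survivor. At any other vertex $K_i^-\le A_i/t\to0$. Hence $\mathcal N\to0$ as $t\to T$.

Suppose that a vertex $o$ as above exists, and put $S_o=S-A_o$. Near $T$ we have $\mathcal N\le CS_o$ and $\mathcal A\le\Theta_or_o^2+CS_o$. Apply \eqref{width} with $W=16\sqrt{S(0)/\pi}\ge16r_o$. The term $8\Theta_or_o^2/W$ is absorbed by the left side, and we get $\Theta_or_o\le CS_o$. Also $A_o\ge\frac{3\pi}2(T-t)$, so $r_o\ge\sqrt{T-t}$. By \eqref{loss},
\[
S_o'=-2\pi+K_o=-\Theta_o\ge-\frac{CS_o}{\sqrt{T-t}} .
\]
The coefficient is integrable, so $S_o(T)>0$. Thus there is a survivor $i\ne o$, and
\[
2\pi=\sum_jK_j\ge K_o+K_i-\mathcal N\ge\tfrac{7\pi}2-o(1).
\]
This contradiction completes the step.

In particular, there are no survivors. Thus $S(T)=0$, and \eqref{loss} gives $T=S(0)/2\pi$ and $S(t)=2\pi(T-t)$.

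\emph{Step 4: the rate of collapse.} Now \eqref{width} with $W=1$ gives $\Theta_ir_i\le C(T-t)$. (Compare the width estimate of Daskalopoulos and Hamilton \cite{DH} for smooth flows.) So there is a constant $C_1$ such that $r_i\ge C_1(T-t)$ implies $K_i\ge3\pi/2$. Near $T$, the function $A_i-\pi C_1^2(T-t)^2$ therefore has negative derivative wherever it is nonnegative. By Step 3 it is negative at some such time, and then it stays negative. Hence $r_i\le C_1(T-t)$ near $T$.

\emph{Step 5: infinite area.} If $S(0)=\infty$, there are metrics below $r(0)$ with finite but arbitrarily large total area. Theorem \ref{thm:max}(i) and the finite case give $T=\infty$.
\end{proof}

\subsection{Convergence after rescaling}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:par}(iii)}]
By \eqref{lowerK}, $|K_i|\le-A_i'+2A_i/t$. If $T=\infty$, Corollary \ref{cor:sublinear} gives $\int_1^t|K_i|\,ds=o(t)$. If $T<\infty$, part (ii) gives $\int_t^T|K_i|\,ds=O((T-t)^2)$. In both cases the time average of $|K_i|$ tends to zero. The usual diagonal argument yields a set $J$ of density one along which $K_i\to0$ for every $i$.

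Take $t_k\in J$ with $t_k\to T$. Fix an edge $ab$, and put
\[
r^{(k)}=\frac{r(t_k)}{r_a(t_k)\wedge r_b(t_k)} .
\]
Each $r_i(t)/\sqrt t$ tends to zero as $t\to T$. So for any fixed edge and large $k$, the term $\kappa$ may be omitted from \eqref{edge}. For the edge $ab$ this gives $r^{(k)}\ge\xi^{ab}$. For any other edge $ij$ it gives
\[
r_i^{(k)}\wedge r_j^{(k)}\le\frac1{\xi_a^{ij}\wedge\xi_b^{ij}} .
\]
If $r_i^{(k)}\to\infty$ along a subsequence, then the radii of all neighbors of $i$ stay bounded. In that case $K_i\to2\pi$ by (L1), contrary to the choice of $J$.

Hence every subsequence of $r^{(k)}$ has a further subsequence that converges to a metric $\hat r\ge\xi^{ab}$ with $K\equiv0$. This metric is complete by Lemma \ref{lem:complete}. By Theorem \ref{thm:He}, it is a multiple of $\rho$.
\end{proof}

\subsection{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
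By Theorems \ref{thm:hyp} and \ref{thm:He}, (C) implies all the other statements. Conversely, (D) implies (C) by Theorem \ref{thm:par}(i), and (E) implies (C) by Proposition \ref{prop:KO}. Each of (A) and (B) provides a hyperbolic metric with $K\equiv0$, and so implies (E) by Corollary \ref{cor:sub}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
The universal cover is a disk triangulation. If it were VEL-parabolic, the uniqueness in Theorem \ref{thm:He} would embed the fundamental group in the group of similarities of the plane. This is impossible, since the former is a nonabelian free group and the latter is solvable.

So Theorems \ref{thm:max} and \ref{thm:hyp} apply to the cover with the lifted initial metric. By uniqueness, the maximal flow and its limit $r^*$ are invariant under deck transformations, and so they descend to the surface. Every other solution, and every other complete metric with $K\equiv0$, lifts to the cover. This gives the maximality of the flow and the uniqueness of its limit.
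\end{proof}

\section{The conjectures}\label{sec:6}

We have proved uniqueness among complete solutions only in the setting of Theorem \ref{thm:par}(ii). In general our flow is singled out by maximality. Topping's theorem \cite{To} suggests the following.

\begin{conjecture}
A solution of \eqref{flow} that is complete for $t>0$, and for which $\inf_iK_i/A_i$ is locally bounded below for $t>0$, is the maximal flow.
\end{conjecture}

The set $J$ is used in Theorem \ref{thm:par}(iii) only to ensure that the curvature at each vertex tends to zero. We do not know how to remove it.

\begin{conjecture}
On a VEL-parabolic triangulation, the Euclidean maximal flow satisfies $K_i(t)\to0$ as $t\to T$ for every $i$. Equivalently, one may take $J=[0,T)$.
\end{conjecture}

\section{Appendix}\label{appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:complete}}]
Form a locally finite graph $\Gamma$ whose nodes are the vertices and the edges of $\TT$. Join $i$ to $ij$ by a link of length $x_i$. For each face $ijk$, join $ij$ to $ik$ by a link of length $\Lambda_i^{jk}$. These lengths are nondecreasing and homogeneous in $x$, and they do not depend on the background geometry. So it suffices to prove that \emph{a metric is complete if and only if every infinite simple path in $\Gamma$ has infinite length.}

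Let $p_{ij}$ be the point that divides the edge $ij$ in the ratio $r_i:r_j$. In a face $ijk$ write $\Lambda=\Lambda_i^{jk}$, and let $d_j$ and $d_k$ be the distances from $i$ to $p_{ij}$ and $p_{ik}$. By Lemma \ref{lem:arc},
\begin{equation}\label{dj}
\tfrac12r_i\le d_j\le r_i,\qquad r_i-d_j\lesssim\Lambda,\qquad\sn d_j\asymp\sn r_i,\qquad\Lambda\asymp\theta_i\sn r_i,
\end{equation}
and the same holds for $d_k$.

Suppose that $\Gamma$ has an infinite simple path of finite length. By \eqref{dj}, the distance from $p_{ij}$ to $p_{ik}$ is $\lesssim\Lambda$. The path contains only finitely many vertices with $x_i\ge\frac12$, and at the others $d_j\lesssim x_i$. So the path yields a curve of finite length that leaves every compact set. The metric is therefore incomplete.

Conversely, suppose that there is no such path. By K\"onig's lemma, the distance $\phi$ from a base node is a proper function on the nodes. Regard $\phi(ij)$ as a value at $p_{ij}$. At the point at distance $s\le d_j$ from $i$ on the edge $ij$, set
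\[
\phi=\phi(i)+\big(\phi(ij)-\phi(i)\big)\frac{\sn s}{\sn d_j}.
\]
This extends $\phi$ to a proper function on the $1$-skeleton, which is uniformly Lipschitz along each edge. We claim that $\phi$ is uniformly Lipschitz on the boundary of each face, with respect to the metric of that face. It then follows that curves of finite length stay in compact sets, so that the metric is complete.

Write $a^\flat=a$ in the Euclidean case and $a^\flat=1\wedge a$ in the hyperbolic case. By the triangle inequality and the bound along edges, it suffices to consider two points on $ij$ and $ik$ at the same distance $s$ from $i$. Their mutual distance is $\gtrsim(\theta_i\sn s)^\flat$. Let $\Delta(s)$ be the absolute difference of their values. In the hyperbolic case all links have length $\lesssim1$, so $\Delta(s)\lesssim1$. In both cases it remains to show that $\Delta(s)\lesssim\theta_i\sn s$.

For $s\le d:=d_j\wedge d_k$, the estimates \eqref{dj} give
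\[
\Delta(s)\le\Big(\frac{\Lambda}{\sn d_j}+x_i\Big|\frac1{\sn d_j}-\frac1{\sn d_k}\Big|\Big)\sn s\lesssim\frac{\Lambda\sn s}{\sn r_i}\asymp\theta_i\sn s .
\]
For $s>d$, the bound along edges and \eqref{dj} give $\Delta(s)\lesssim\Lambda+((s-r_i)_+)^\flat$, and we have $\Lambda\lesssim\theta_i\sn s$.

Finally, let $s>r_i$. Then $s-r_i\le r_j\wedge r_k$. If $x_j\wedge x_k\le x_i$, then $(s-r_i)^\flat\lesssim x_j\wedge x_k\le\Lambda$. Otherwise $\Lambda\ge x_i$, and
\[
\theta_i\sn s\gtrsim x_i\frac{\sn s}{\sn r_i}\ge\frac{x_is}{r_i}\gtrsim s^\flat .
\]
In either case $\Delta(s)\lesssim\theta_i\sn s$, as required.
\end{proof}

\end{document}
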